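# Exponential spectra of $ab$ and $ba$: torsion-free index groups, simple C\*-algebras, and operators on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klaja and Ransford showed that the exponential spectra of $ab$ and $ba$ can differ away from $0$, and asked whether this forces torsion in the index group. It does not. We give a C\*-algebra with index group $\mathbb Z$ in which the indices of $\zeta-ab$ and $\zeta-ba$ can be prescribed independently on every hole of any locally connected continuum containing $0$. We transfer the counterexamples to a simple nuclear C\*-algebra with torsion-free index group. Finally, we prove that every unital Banach algebra is a split quotient of some $\mathcal B(E)$ by a map that is a homotopy equivalence on invertible groups.

## 1. Introduction

Banach algebras are complex and unital, with $\|1\|=1$. Let $\operatorname{Exp}(A)$ be the identity component of the invertible group $\operatorname{Inv}(A)$. The *index group* of $A$ and Harte's *exponential spectrum* [Ha] are
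$$\Lambda(A)=\operatorname{Inv}(A)/\operatorname{Exp}(A),\qquad \epsilon(a)=\{\zeta\in\mathbb C:\zeta-a\notin\operatorname{Exp}(A)\}.$$
The set $\epsilon(a)$ is obtained from the spectrum $\sigma(a)$ by filling some of its *holes*, the bounded components of its complement. Murphy [Mu] asked whether
$$\epsilon(ab)\setminus\{0\}=\epsilon(ba)\setminus\{0\}\tag{1}$$
always holds.

### Previous results

Klaja and Ransford [KR] disproved (1) in $C(S^4,M_2)$, whose index group is $\pi_4(U(2))=\mathbb Z/2$. In their example $\epsilon(ab)$ is a disc and $\epsilon(ba)$ is its boundary. They asked two questions.

* **Question 4.1.** If (1) fails in $A$, must $\Lambda(A)$ contain a non-trivial element of finite order?
* **Question 4.2.** Can (1) fail in the algebra $\mathcal B(E)$ of operators on a Banach space?

Horváth and Kania [HK] answered the second question affirmatively. They lifted the Klaja–Ransford pair to a separable space with Calkin algebra $C(S^4,M_2)$, and left the torsion question open. Toms [To] used the same class in $\pi_4(U(2))$ to construct a simple C\*-algebra for which $\Lambda(A)\to K_1(A)$ is not injective. In all three papers the obstruction has order two.

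### New results

Let $\Delta=\{(z,t)\in\mathbb C\times\mathbb R:|z|\le1,\ 0\le t\le 1\}$, a closed $3$-ball, and put
$$A_0=\{f\in C(\Delta,M_2): f(x)\text{ is diagonal for every }x\in\partial\Delta\}.$$

**Theorem A.** *There is an isomorphism $\operatorname{ind}:\Lambda(A_0)\to\mathbb Z$ with the following property. Let $K\subset\mathbb C$ be a locally connected continuum containing $0$, with holes $(\Omega_i)$, and let $(m_i)$, $(n_i)$ be arbitrary families of integers. Then there are $a,b\in A_0$ with $\sigma(ab)=\sigma(ba)=K$ and*
$$\operatorname{ind}(\zeta-ab)=m_i,\qquad \operatorname{ind}(\zeta-ba)=n_i\qquad(\zeta\in\Omega_i).$$
*In particular, any two sets obtained from $K$ by filling holes occur as $\epsilon(ab)$ and $\epsilon(ba)$.*

This answers Question 4.1 negatively. The answer remains negative for simple C\*-algebras.

**Theorem B.** *The algebra $A_0$ embeds unitally in a simple, separable, nuclear C\*-algebra $A_\infty$ such that $\Lambda(A_\infty)$ is torsion-free abelian and $\Lambda(A_0)\to\Lambda(A_\infty)$ is injective. The embedding preserves exponential spectra, so (1) fails in $A_\infty$. Moreover, the kernel of $\Lambda(A_\infty)\to K_1(A_\infty)$ contains an element of infinite order.*

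The third theorem shows that every counterexample, in any Banach algebra, can be reproduced by operators without changing the index group.

**Theorem C.** *For every Banach algebra $A$ there are a Banach space $E$ and contractive unital homomorphisms*
$$A\xrightarrow{\ \iota\ }\mathcal B(E)\xrightarrow{\ \theta\ }A,\qquad\theta\iota=\mathrm{id}_A,$$
*such that $\iota:GL_n(A)\to GL_n(\mathcal B(E))$ is a homotopy equivalence for every $n\ge1$. Consequently, $\iota$ preserves spectra and exponential spectra, and induces isomorphisms on $\Lambda$, $K_0$ and $K_1$.*

**Corollary D.**

1. *There is a Banach space $E$ with $\Lambda(\mathcal B(E))\cong\mathbb Z$ such that Theorem A holds with $\mathcal B(E)$ in place of $A_0$.*
2. *The index groups of the algebras $\mathcal B(E)$ are exactly the index groups of Banach algebras.*
3. *Every pair of countable abelian groups occurs as $(K_0(\mathcal B(E)),K_1(\mathcal B(E)))$.*

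Parts 1 and 2 are immediate from Theorems A and C. Part 3 follows because every such pair is the $K$-theory of a unital C\*-algebra [Rø, §4.3]. Part 1 settles both Klaja–Ransford questions with one example. Part 2 shows that two realisation problems recorded by Schröder [Sc] have the same answer.

Our spaces $E$ are non-separable, unlike that of [HK]. The construction uses no axioms beyond ZFC. Sections 4 and 5 are independent of Sections 2 and 3.

We shall use the standard identity
$$\begin{pmatrix}1&R\\0&1\end{pmatrix}\begin{pmatrix}1+RS&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-S&1\end{pmatrix}=\begin{pmatrix}1&0\\-S&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+SR\end{pmatrix}\begin{pmatrix}1&R\\0&1\end{pmatrix}.\tag{2}$$
If $1+RS$ is invertible, scaling the off-diagonal entries gives a path of invertibles from $(1+RS)\oplus1$ to $1\oplus(1+SR)$. This path depends continuously on $R$ and $S$.

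## 2. Proof of Theorem A

For a C\*-algebra $A$, polar decomposition identifies $\Lambda(A)$ with $\pi_0(U(A))$, where $U(A)$ is the unitary group. For a unital inclusion $D\subset C$ of C\*-algebras, put
$$M(C,D)=\{f\in C(\Delta,C):f(\partial\Delta)\subset D\}.$$
Take $*=(0,0)\in\partial\Delta$ as base point.

**Lemma 2.1.** *If $U(D)$ is connected, then $\Lambda(M(C,D))$ is naturally isomorphic to the abelian group $\pi_3(U(C),U(D))$. For $k\ge1$, precomposition with $\psi_k(z,t)=(z^k,t)$ acts on this group as multiplication by $k$.*

*Proof.* Let $U_*$ be the group of unitaries $f\in M(C,D)$ with $f(*)=1$. The map $f\mapsto(ff(*)^{-1},f(*))$ is a homeomorphism from $U(M(C,D))$ onto $U_*\times U(D)$. Hence $\Lambda(M(C,D))=\pi_0(U_*)$, which is by definition $\pi_3(U(C),U(D))$. Pointwise multiplication induces the usual group law, by the Eckmann–Hilton argument.

The map $\psi_k$ has degree $k$, so $[\psi_k]=k[\mathrm{id}]$ in $\pi_3(\Delta,\partial\Delta)\cong\mathbb Z$. Therefore $[f\circ\psi_k]=f_*[\psi_k]=k[f]$. ∎

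As in [KR], we use rank-one matrices. Put $\rho=\sqrt{1-|z|^2}$ and
$$v(z)=\begin{pmatrix}0&\rho\\0&z\end{pmatrix},\qquad P=vv^*,\qquad Q=v^*v=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
Both $P$ and $Q$ are projections, and $v$ is diagonal when $|z|=1$. Thus $h(t)v$, $h(t)v^*$ and $h(t)P$ belong to $A_0$ whenever $h$ is continuous and $h(0)=h(1)=0$. In particular, $A_0$ contains the unitary
$$u(z,t)=1+(e^{2\pi it}-1)P(z)=e^{2\pi itP(z)}.$$

**Lemma 2.2.** *The group $\Lambda(A_0)$ is infinite cyclic, generated by $[u]$.*

*Proof.* Let $\mathbb T^2\subset U(2)$ be the diagonal subgroup and let $\mathbb T\subset\mathbb T^2$ be the stabiliser of the first basis vector $e_1$. Since $\pi_2$ and $\pi_3$ of a torus vanish, the natural maps
$$\pi_3(U(2))\longrightarrow\pi_3(U(2),\mathbb T)\longrightarrow\pi_3(U(2),\mathbb T^2)=\Lambda(A_0)$$
are isomorphisms. The fibration $w\mapsto we_1$ identifies the middle group with $\pi_3(S^3)=\mathbb Z$.

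Since $u(\partial\Delta)\subset\mathbb T$, it suffices to show that
$$ue_1=\bigl(1+(e^{2\pi it}-1)\rho^2,\ (e^{2\pi it}-1)\rho z\bigr):(\Delta,\partial\Delta)\to(S^3,e_1)$$
has degree $\pm1$. The only preimage of $-e_1$ is $(0,\frac12)$. In the local coordinates $(\operatorname{Im}w_1,w_2)$ at $-e_1$, the derivative at this point is $(-2\pi\,dt,-2\,dz)$, which is invertible. ∎

Define $\operatorname{ind}$ by $\operatorname{ind}u=1$. Question 4.1 is already answered by the pair
$$a=\sqrt{\sin\pi t}\;v,\qquad b=-2ie^{\pi it}\sqrt{\sin\pi t}\;v^*.\tag{3}$$
Indeed, $1-ab=u$, whereas $1-ba$ is the exponential of $2\pi itQ\in A_0$.

For the full theorem we need loops with prescribed winding numbers.

**Lemma 2.3.** *For $K$ and $(m_i)$ as in Theorem A, there is a loop based at $0$, with image $K$, that has winding number $m_i$ about the points of $\Omega_i$ for every $i$.*

*Proof.* By the Hahn–Mazurkiewicz theorem, some path starting at $0$ has image $K$. Traversing it forwards and backwards gives a loop $\gamma_0$ whose winding numbers are all zero.

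Each $\Omega_i$ is simply connected. By the theorems of Torhorst and Schoenflies [Kur, §61.II], each $\partial\Omega_i$ is locally connected, and $\operatorname{diam}\Omega_i\to0$ if there are infinitely many holes. A Riemann map onto $\Omega_i$ therefore extends continuously to the closed disc [Po, Theorem 2.1]. Its boundary values form a loop $\eta_i$ in $\partial\Omega_i\subset K$. This loop has winding number $1$ on $\Omega_i$ and $0$ on the other components of $\mathbb C\setminus K$.

For each $i$, choose a time at which $\gamma_0$ visits the base point of $\eta_i$, and insert a pause of length $2^{-i}$ there. Now replace the pauses, one at a time, by the loops $\eta_i^{m_i}$. The resulting loops converge uniformly, because the diameters of the $\eta_i$ tend to zero. The limit has the required properties. ∎

*Proof of Theorem A.* Choose such loops $\gamma_1,\gamma_2:[0,1]\to K$ for $(m_i)$ and $(n_i)$ respectively. Parametrise them so that $\gamma_1=0$ on $[\frac12,1]$ and $\gamma_2=0$ on $[0,\frac12]$. Put $\alpha_k=|\gamma_k|^{1/2}$ and $\beta_k=\gamma_k/\alpha_k$, with $\beta_k=0$ where $\gamma_k=0$. These functions are continuous. Define elements of $A_0$ by
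$$a=\alpha_1(t)v+\alpha_2(t)v^*,\qquad b=\beta_1(t)v^*+\beta_2(t)v.$$
Then
$$ab=\gamma_1P+\gamma_2Q,\qquad ba=\gamma_1Q+\gamma_2P,$$
and both products have spectrum $K$.

Let $\zeta\in\Omega_i$. Write $1-\gamma_k/\zeta=e^{\ell_k}$ with $\ell_k$ continuous and $\ell_k(0)=0$. Then $\ell_1(1)=2\pi i\,m_i$, so $h(t)=\ell_1(t)-t\ell_1(1)$ vanishes at both endpoints. Since $\gamma_1\gamma_2=0$,
$$\zeta-ab=\zeta\,(1-\gamma_1P/\zeta)(1-\gamma_2Q/\zeta)=\zeta\,u^{m_i}e^{hP}e^{\ell_2Q}.$$
Both $hP$ and $\ell_2Q$ lie in $A_0$, so $\operatorname{ind}(\zeta-ab)=m_i$. Symmetrically, $\operatorname{ind}(\zeta-ba)=n_i$. ∎

## 3. Proof of Theorem B

We obtain simplicity by adding point evaluations twisted by line bundles. This idea is due to Villadsen [Vi], and a version of it is used in [To]. Here a Chern class keeps $[u]$ of infinite order, while the maps $\psi_k$ remove all torsion.

### The building blocks

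We define spaces $Y_n$ and Hermitian vector bundles $W_n$ over $Y_n$ with
$$\dim_{\mathbb C}Y_n=\operatorname{rank}W_n=d_n.$$
Let $Y_0$ be a point and $W_0=0$. With $r_n=2d_n+2$, put
$$Y_{n+1}=Y_n\times\mathbb{CP}^{r_n},\qquad W_{n+1}=W_n\oplus(\mathbb C^{r_n}\otimes L_n).$$
Here $L_n$ is the tautological line bundle on the new factor, and pullbacks are understood. By the Whitney formula, $c_{d_n}(W_n)$ generates $H^{2d_n}(Y_n;\mathbb Z)$.

Let $V_n=\mathbb C\oplus W_n$. Primes and double primes denote pullbacks to $Y_n\times Y_n$ along the first and second projections. Put
$$\mathcal V_n=V_n'\oplus V_n''=\mathbb C^2\oplus W_n'\oplus W_n'',$$
a bundle of rank $r_n$. Let $C_n$ be the C\*-algebra of continuous sections of $\operatorname{End}\mathcal V_n$. Let $D_n\subset C_n$ consist of the sections
$$(y',y'')\mapsto g_1(y')\oplus g_2(y''),$$
where $g_1,g_2$ are sections of $\operatorname{End}V_n$ over $Y_n$. Set $A_n=M(C_n,D_n)$. For $n=0$ this is the algebra of Theorem A.

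The space $Y_n$ has cells only in dimensions $2k\le2d_n$, and $\pi_{2k}(U(d_n+1))=0$ in this range by Bott periodicity. So every unitary section of $\operatorname{End}V_n$ can be deformed to $1$, cell by cell. Thus $U(D_n)$ is connected, and Lemma 2.1 applies to $A_n$.

**Lemma 3.1.** *The class of $u\oplus1_{W_n'\oplus W_n''}$ has infinite order in $\Lambda(A_n)$.*

*Proof.* Let $g:S^3\to U(2)$ represent the generator of $\pi_3(U(2))$ that corresponds to $[u]$. Suppose that $k[u\oplus1]=0$. The sequence
$$\pi_3(U(D_n))\to\pi_3(U(C_n))\to\pi_3(U(C_n),U(D_n))$$
is exact. Hence $g^k\oplus1$ is homotopic in $U(C_n)$ to a map $h_1\oplus h_2:S^3\to U(D_n)$.

Use these two maps to clutch $\mathcal V_n$ along the equator of $S^4$. We obtain isomorphic bundles over $S^4\times Y_n\times Y_n$, and we compare their top Chern classes. Let $s$ generate $H^4(S^4;\mathbb Z)$.

The first bundle is the sum of $W_n'$, $W_n''$ and the rank-two bundle on $S^4$ clutched by $g^k$. The last of these has Euler class $\pm ks$. So the top Chern class is
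$$\pm k\,s\times c_{d_n}(W_n)\times c_{d_n}(W_n),$$
which is $\pm k$ times a generator of the top cohomology group.

The second bundle is a sum of two bundles whose restrictions to $\{\mathrm{pt}\}\times Y_n\times Y_n$ are $V_n'$ and $V_n''$. Each restriction has a trivial line summand, and hence zero top Chern class. By the Künneth formula, the top Chern class of each of the two bundles is therefore divisible by $s$. Their product vanishes, since $s^2=0$. Hence $k=0$. ∎

### The inductive limit

Put $X_n=\Delta\times Y_n\times Y_n$. The map $\psi_{n+1}$ and the projections $Y_{n+1}\to Y_n$ define surjections $X_{n+1}\to X_n$. Choose $p_n\in X_n$ so that, for every $m$, the images in $X_m$ of the points $p_n$ with $n\ge m$ are dense. For example, take a sequence in the compact metrisable space $\varprojlim X_n$ all of whose tails are dense, and project its $n$th term to $X_n$.

Let $\rho_n:A_n\to M_{r_n}$ be evaluation at $p_n$, written in an orthonormal basis of the fibre. The decomposition
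$$\mathcal V_{n+1}=\mathcal V_n\oplus(\mathbb C^{r_n}\otimes L_n')\oplus(\mathbb C^{r_n}\otimes L_n'')$$
allows us to define
$$\varphi_n(f)=(f\circ\psi_{n+1})\oplus(\rho_n(f)\otimes1)\oplus(\rho_n(f)\otimes1).$$
The second and third summands belong to the two separate blocks of $D_{n+1}$, so the boundary condition is preserved. Thus $\varphi_n:A_n\to A_{n+1}$ is a unital injective $*$-homomorphism. Let $A_\infty=\varinjlim A_n$. It is separable and nuclear, because each $A_n$ is separable and subhomogeneous.

**Simplicity.** Let $0\ne f\in A_m$. By the choice of the $p_n$, there is $n\ge m$ such that the image $f_n\in A_n$ of $f$ satisfies $\rho_n(f_n)\ne0$.

Since $C(\Delta)$ is central in $A_{n+1}$, every irreducible representation of $A_{n+1}$ factors through evaluation at a point of $\Delta$. At an interior point, it is then a point evaluation of $C_{n+1}$. At a boundary point, it is a point evaluation of one of the two summands of $D_{n+1}$. In every case its composition with $\varphi_n$ contains $\rho_n$ as a direct summand.

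So no irreducible representation annihilates $\varphi_n(f_n)$, and this element generates $A_{n+1}$ as an ideal. Every non-zero closed ideal of $A_\infty$ meets some $A_m$ non-trivially, and therefore contains $1$.

**The index group.** Unitaries in $A_\infty$, and paths of unitaries, can be approximated at finite stages. Hence $\Lambda(A_\infty)=\varinjlim\Lambda(A_n)$, which is abelian. Since $U(r_n)$ is connected, Lemma 2.1 gives
$$(\varphi_n)_*[f]=(n+1)\,[f\oplus1\oplus1].\tag{4}$$
A class annihilated by $k\ge1$ therefore dies at any later step $n$ with $k\mid n+1$. So $\Lambda(A_\infty)$ is torsion-free.

By (4), the image of $[u]$ in $\Lambda(A_n)$ is $n!\,[u\oplus1]$, which has infinite order by Lemma 3.1. Thus $\Lambda(A_0)\to\Lambda(A_\infty)$ is injective. A unital embedding of C\*-algebras preserves spectra, so this embedding also preserves exponential spectra. Finally, (2) and (3) show that $u$ has trivial $K_1$-class. ∎

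## 4. A Banach space with prescribed operators

Fix a Banach algebra $A$. We build a space on which every operator acts, on all sufficiently late coordinates, as multiplication by an element of $A$.

Encoding an algebra by submodules and anticipating unwanted endomorphisms are ideas from module theory, associated with Corner and Shelah; see [CG]. Almost disjoint families were used to obtain Banach spaces with few operators in [KL]. Lemma 4.2 is an almost disjoint refinement argument in the spirit of [BDS]. We prove everything we need from these methods.

### Labels and ladders

Give $A^2$ the maximum norm. A *label* is one of the following closed left submodules of $A^2$:
$$0\oplus A,\qquad \{(x,xr):x\in A\}\quad(r\in A).$$

**Lemma 4.1.** *If $M\in\mathcal B(A^2)$ leaves every label invariant, then $M(x,y)=(cx,cy)$ for some $c\in A$.*

*Proof.* Invariance of $A\oplus0$ and $0\oplus A$ gives $M=M_1\oplus M_2$. Invariance of the graphs gives $M_2(xr)=(M_1x)r$. Take $r=1$, and then $x=1$. ∎

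Define cardinals by
$$\lambda_0=|A|,\qquad\lambda_{n+1}=2^{\lambda_n},\qquad\lambda=\sup_n\lambda_n,\qquad\mu=2^\lambda,\qquad\kappa=\mu^+.$$
Then $2^{\aleph_0}$, $|A|$, $|A^*|$ and $|\mathcal B(A^2)|$ are at most $\lambda$. Also $\lambda<\mu=\mu^\lambda$, and every subset of $\kappa$ of size at most $\mu$ is bounded.

Consider sequences $(\alpha_\xi,\beta_\xi)_{\xi<\tau}$ of pairs of ordinals below $\kappa$ such that
$$\alpha_\xi<\beta_\xi<\alpha_\eta\qquad(\xi<\eta<\tau).$$
Call such a sequence a *ladder* if $\tau=\omega$, and a *chain* if $\tau=\lambda$. Its *height* is the supremum of its entries, an ordinal below $\kappa$. Two ladders are *almost disjoint* if they share only finitely many entries.

**Lemma 4.2.** *There are ladders $L_j=(\alpha^j_n,\beta^j_n)_{n<\omega}$ and labels $G_j$, indexed by a set $J$, such that:*

* (a) *ladders with distinct indices are almost disjoint;*
* (b) *for each $\delta<\kappa$, at most $\mu$ of the ladders have height at most $\delta$;*
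* (c) *for every chain $C$ and label $G$, there are $\mu$ indices $j$ such that $G_j=G$ and $L_j$ is a subsequence of $C$.*

*Proof.* Choose injections $h_n:\mathcal P(\lambda_n)\to[\lambda_n,\lambda_{n+1})$. For $s\subset\lambda$, the set $\{h_n(s\cap\lambda_n):n<\omega\}$ is cofinal in $\lambda$ and has order type $\omega$. Distinct $s$ give sets with finite intersection. So every chain has $\mu$ cofinal subsequences that are pairwise almost disjoint ladders. Call these its *candidates*.

A given ladder has infinite intersection with at most $2^{\aleph_0}$ candidates of a given chain, because these intersections are distinct subsets of a countable set.

Fix an ordinal $\delta$ that is the height of a chain. There are at most $\mu^\lambda=\mu$ chains of height $\delta$. List all pairs consisting of such a chain and a label as $(C_i,G_i)_{i<\mu}$, with each pair repeated $\mu$ times. At stage $i$, choose a candidate of $C_i$ almost disjoint from all earlier choices, and give it the label $G_i$. This is possible because at most $|i|\cdot2^{\aleph_0}<\mu$ candidates are excluded.

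Do this for each $\delta$. Ladders of different heights are automatically almost disjoint, so (a)–(c) hold. ∎

### The space

In $\ell_\infty(\kappa,A)$, let $xe_\alpha$ be the function with value $x$ at $\alpha$ and $0$ elsewhere. For $g=(x,y)\in G_j$, let $v_j(g)$ take the value $x$ at every $\alpha_n^j$, the value $y$ at every $\beta^j_n$, and $0$ elsewhere. Put
$$N=c_0(\kappa,A),\qquad X=\overline{\operatorname{span}}\bigl(N\cup\{v_j(g):j\in J,\ g\in G_j\}\bigr).$$
Every $f\in X$ has countable support. By (a) and uniform approximation, the limit
$$q_jf=\lim_n\bigl(f(\alpha_n^j),f(\beta_n^j)\bigr)$$
exists and belongs to $G_j$.

For a finite sum $f=f_0+\sum_jv_j(g_j)$ with $f_0\in N$, we have $q_jf=g_j$ and $\operatorname{dist}(f,N)=\max_j\|g_j\|$. Hence $q=(q_j)_j$ induces an isometry of $X/N$ onto $(\bigoplus_jG_j)_{c_0}$.

For $\delta<\kappa$, let $P_\delta$ be multiplication by the indicator function of $[0,\delta)$. A ladder of height at most $\delta$ lies in $[0,\delta)$, and every other ladder has only finitely many entries there. So $P_\delta$ is a projection on $X$. By (b), its range $X_\delta$ has density character at most $\mu$.

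Put $N_\delta=c_0([\delta,\kappa),A)\subset X$. The map $f\mapsto(P_\delta f,\,q(1-P_\delta)f)$ induces an isomorphism
$$X/N_\delta\cong X_\delta\oplus\Bigl(\bigoplus_{\operatorname{height}L_j>\delta}G_j\Bigr)_{c_0}.\tag{5}$$

Let $W$ be the $c_0$-sum of all the spaces $X_\delta$ ($\delta<\kappa$) and $G_j$ ($j\in J$). Define
$$Z=c_0(\kappa^+,W),\qquad E=X\oplus_\infty Z.$$
We shall use three properties of these spaces.

* $X$ and $W$ have density character at most $\kappa$.
* $Z$ is a $c_0$-sum of spaces $Z_i$ ($i\in I$), each of density character at most $\mu$.
* By (5), each $E/N_\delta$ is isomorphic to a complemented subspace of $W\oplus Z\cong Z$.

All these spaces are left $A$-modules under coordinatewise multiplication. This defines an isometric unital homomorphism $\iota:A\to\mathcal B(E)$.

### Its operators

**Lemma 4.3.**

1. *An operator from a $c_0$-sum into a space of density character at most $\nu$, where $\nu$ is infinite, vanishes on all but at most $\nu$ summands.*
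2. *Let $\phi\in X^*$. All but countably many $j\in J$ are* good for $\phi$, *meaning that*
$$\phi(v_j(x,y))=\sum_n\phi\bigl(xe_{\alpha^j_n}+ye_{\beta^j_n}\bigr)\qquad\text{for all }(x,y)\in G_j.$$

*Proof.* A functional on a $c_0$-sum vanishes on all but countably many summands. Part 1 follows, since the points of the target are separated by at most $\nu$ functionals.

For part 2, represent $\phi|_N$ by $(\phi_\alpha)\in\ell_1(\kappa,A^*)$, and put $\phi'(f)=\sum_\alpha\phi_\alpha(f(\alpha))$ for $f\in X$. Then $\phi-\phi'$ factors through $X/N=(\bigoplus_jG_j)_{c_0}$. So it vanishes on $v_j(G_j)$ for all but countably many $j$. ∎

Since $\lambda<\mu$, combining this with Lemma 4.2(c) gives the following principle.

> **(∗)** Given a chain $C$, a label $G$ and at most $\lambda$ functionals on $X$, there is an index $j$, good for all these functionals, such that $G_j=G$ and $L_j$ is a subsequence of $C$.

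**Proposition 4.4.** *For every $T\in\mathcal B(E)$ there are $c\in A$ and $\delta<\kappa$ such that $T=\iota(c)$ on $N_\delta$.*

*Proof.* Write $T|_X=(R,S)$, where $R:X\to X$ and $S:X\to Z$.

*Step 1: $S$ vanishes on some $N_\delta$.* Suppose not, and let $S_i:X\to Z_i$ be the coordinates of $S$. Since $\kappa$ is regular and $|A|<\kappa$, there are $x\in A$, $\varepsilon>0$, an unbounded set $\Gamma\subset\kappa$ and indices $i(\alpha)\in I$ such that
$$\|S_{i(\alpha)}(xe_\alpha)\|>\varepsilon\qquad(\alpha\in\Gamma).$$

By Lemma 4.3(1), for each $i$ there are at most $\mu$ ordinals $\gamma$ with $S_i(xe_\gamma)\ne0$. In particular, each fibre of $\alpha\mapsto i(\alpha)$ has size at most $\mu$. Also, each $S(xe_\alpha)$ has only countably many non-zero coordinates. So for fixed $\alpha\in\Gamma$, all but at most $\mu$ ordinals $\gamma\in\Gamma$ satisfy
$$S_{i(\alpha)}(xe_\gamma)=0\quad\text{and}\quad S_{i(\gamma)}(xe_\alpha)=0.$$

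We can therefore choose recursively a chain with $\alpha_\xi\in\Gamma$ and $\beta_\xi=\alpha_\xi+1$ such that, writing $i_\xi=i(\alpha_\xi)$,
$$S_{i_\xi}(xe_{\alpha_\eta})=0\qquad(\xi\ne\eta).$$
The $i_\xi$ are then distinct. Choose norm-one functionals $\chi_\xi\in Z_{i_\xi}^*$ with $|\chi_\xi S_{i_\xi}(xe_{\alpha_\xi})|>\varepsilon$.

Apply (∗) to this chain, the label $A\oplus0$ and the functionals $\chi_\xi S_{i_\xi}$. For the resulting $j$, and each of the infinitely many $\xi$ whose pair occurs in $L_j$,
$$|\chi_\xi S_{i_\xi}v_j(x,0)|=|\chi_\xi S_{i_\xi}(xe_{\alpha_\xi})|>\varepsilon.$$
This is impossible, because $Sv_j(x,0)$ belongs to the $c_0$-sum $Z$.

*Step 2: $R$ is a multiplication on some $N_\delta$.* Define $R_{\gamma\alpha}\in\mathcal B(A)$ by $R_{\gamma\alpha}x=(R(xe_\alpha))(\gamma)$. Form a graph on $\kappa$ by joining $\alpha$ and $\gamma$ whenever $R_{\gamma\alpha}\ne0$ or $R_{\alpha\gamma}\ne0$.

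Each column of this matrix has at most $\lambda$ non-zero entries, because $|A|\le\lambda$ and elements of $X$ have countable support. The same holds for each row, by Lemma 4.3(1). Hence every component of the graph has size at most $\lambda$.

For $\alpha<\beta$, put
$$M_{\alpha\beta}=\begin{pmatrix}R_{\alpha\alpha}&R_{\alpha\beta}\\R_{\beta\alpha}&R_{\beta\beta}\end{pmatrix}\in\mathcal B(A^2).$$
Call $M\in\mathcal B(A^2)$ *recurrent* if $M=M_{\alpha\beta}$ for pairs $\alpha<\beta$ with $\alpha$ arbitrarily large. Since $|\mathcal B(A^2)|<\kappa$, there is $\delta_0<\kappa$ such that $M_{\alpha\beta}$ is recurrent whenever $\delta_0\le\alpha<\beta$.

Let $M$ be recurrent. Choose recursively a chain with $M_{\alpha_\xi\beta_\xi}=M$ for all $\xi$, taking $\alpha_\xi$ above all components that contain earlier entries. Then all matrix entries of $R$ linking different pairs of the chain vanish.

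Let $G$ be any label. Apply (∗) to this chain, to $G$, and to the functionals $f\mapsto\chi((Rf)(\gamma))$, where $\chi\in A^*$ and $\gamma$ is an entry of the chain. For the resulting $j$, every $g\in G$ and every $n$, we get
$$\bigl((Rv_j(g))(\alpha^j_n),\ (Rv_j(g))(\beta^j_n)\bigr)=Mg.$$
Hence $Mg=q_jRv_j(g)\in G$. By Lemma 4.1, $M$ is left multiplication by an element of $A$.

Thus, whenever $\delta_0\le\alpha<\beta$, we have $R_{\alpha\beta}=R_{\beta\alpha}=0$, and $R_{\alpha\alpha}=R_{\beta\beta}$ is left multiplication by some $c\in A$. The last equality shows that $c$ does not depend on the pair. Choose $\delta\ge\delta_0$ above all components that meet $[0,\delta_0)$, which is possible because their union has size at most $\mu$. Then $R(xe_\alpha)=cxe_\alpha$ for all $\alpha\ge\delta$ and $x\in A$.

Taking the larger of the ordinals from the two steps completes the proof. ∎

The element $c$ in Proposition 4.4 is unique. Denote it by $\theta(T)$. The subspaces $N_\delta$ decrease and are invariant under $\iota(A)$, so $\theta:\mathcal B(E)\to A$ is a unital homomorphism with $\theta\iota=\mathrm{id}$. Applying $T$ to $1e_\alpha$ for large $\alpha$ gives $\|\theta(T)\|\le\|T\|$.

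## 5. Proof of Theorem C

The summand $Z$ was added to make the kernel of $\theta$ homotopically trivial. The next lemma uses the infinite repetition argument from Kuiper's theorem [Kui].

**Lemma 5.1.** *Let $X,W$ be any Banach spaces of density character at most $\kappa$. Put $Z=c_0(\kappa^+,W)$ and $E=X\oplus_\infty Z$. Let $\Sigma$ be a compact metric space, and let $U:\Sigma\to GL(E)$ have the form*
$$U_t=1+R_tS,$$
*where $S\in\mathcal B(E,Z)$ and $t\mapsto R_t\in\mathcal B(Z,E)$ is continuous. Then $U$ is homotopic in $GL(E)$ to the constant map $1$.*

*Proof.* *Step 1: splitting.* Let $U:\Sigma\to GL(E)$ be any continuous map. Regard $E$ as the $c_0$-sum of $X$ and $\kappa^+$ copies of $W$. Join two summands if some $U_t$ has a non-zero matrix entry between them. It suffices to consider a countable dense set of $t$.

The image of one summand under an operator is supported on at most $\kappa$ summands. Lemma 4.3(1) gives the same bound in the other direction. So the components of this graph have size at most $\kappa$, and there are $\kappa^+$ of them.

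Divide the components into two classes of size $\kappa^+$. This gives a decomposition
$$E=(X\oplus Z')\oplus Z'',\qquad Z'\cong Z''\cong Z,$$
with respect to which every $U_t$ is diagonal. The diagonal blocks are necessarily invertible.

*Step 2: every continuous map $V:\Sigma\to GL(Z)$ is homotopic to $1$.* Step 1 with $X=0$ lets us write $V=V'\oplus V''$ on $Z\oplus Z$. Conjugating $1\oplus V''$ by scalar rotation matrices gives the usual homotopy
$$V'\oplus V''\simeq V'V''\oplus1.$$
Put $F=V'V''$, and identify the second copy of $Z$ with $c_0(\mathbb N,Z)$. Applying the same rotation homotopy in infinitely many blocks gives
$$\begin{aligned}F\oplus1\oplus1\oplus\cdots&\simeq F\oplus(F^{-1}\oplus F)\oplus(F^{-1}\oplus F)\oplus\cdots\\&=(F\oplus F^{-1})\oplus(F\oplus F^{-1})\oplus\cdots\ \simeq\ 1.\end{aligned}$$
These homotopies are norm-continuous, because the same homotopy is used in every block.

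*Step 3.* Now let $U$ be as in the statement. By Step 1, $U=U'\oplus V$ on $E'\oplus Z''$, where $E'=X\oplus Z'$. By Step 2, $U\simeq U'\oplus1$.

Compressing the given factorisation and identifying $Z$ with $Z''$, we obtain $U'_t=1+R'_tS'$, with $S':E'\to Z''$ and $R'_t:Z''\to E'$ continuous in $t$. By (2),
$$U'\oplus1\simeq1\oplus(1+S'R').$$
The right-hand side is homotopic to $1$ by Step 2. ∎

*Proof of Theorem C.* Take $E$, $\iota$ and $\theta$ from Section 4, and apply $\iota$ and $\theta$ entrywise to matrices. Put
$$\mathcal G_n=\{U\in GL(E^n):\theta(U)=1\}.$$
The map
$$U\mapsto\bigl(U\,\iota(\theta(U))^{-1},\ \theta(U)\bigr)\tag{6}$$
is a homeomorphism from $GL(E^n)=GL_n(\mathcal B(E))$ onto $\mathcal G_n\times GL_n(A)$. Its first coordinate is a retraction onto $\mathcal G_n$.

Let $U:S^k\to\mathcal G_n$ be continuous, where $k\ge0$. Apply Proposition 4.4 to the entries of $U_t-1$ for a countable dense set of $t$. Countable subsets of $\kappa$ are bounded, so a single $\delta<\kappa$ works for all of them. By continuity, $U_t-1$ vanishes on $N_\delta^n$ for every $t$.

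Since $(E/N_\delta)^n$ is isomorphic to a complemented subspace of $Z^n$, we can write $U_t-1=R_tS$, with $S:E^n\to Z^n$ fixed and $R_t$ continuous in $t$. Lemma 5.1, applied to $X^n$ and $W^n$, shows that $U$ is homotopic to $1$ in $GL(E^n)$. The retraction moves this homotopy into $\mathcal G_n$.

Thus $\mathcal G_n$ is path-connected and all its homotopy groups vanish. By (6), $\iota:GL_n(A)\to GL(E^n)$ is a weak homotopy equivalence. Both groups are open subsets of Banach spaces, and a weak homotopy equivalence between such sets is a homotopy equivalence [Pa].

Since $\theta\iota=\mathrm{id}$, an element $c\in A$ is invertible, or lies in the identity component, exactly when the same holds for $\iota(c)$. So $\iota$ preserves $\sigma$ and $\epsilon$. The remaining assertions follow from the natural isomorphisms
$$\Lambda=\pi_0GL_1,\qquad K_1=\varinjlim_n\pi_0GL_n,\qquad K_0\cong\varinjlim_n\pi_1GL_n,$$
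the last of which is Bott periodicity [Bl, §9]. ∎
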